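\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\def\ftf{facet-to-facet}
\def\tes{tessellation}
\def\R{\mathbb{R}}
\def\Zc{\mathcal{Z}}
\def\tod{\tau_{\mathrm{odd}}}
\def\tbig{\tau_{\mathrm{big}}}
\def\ov{\overline}

\begin{document}
\begin{center}
\Large{\textbf{Convex polytopes whose combinatorial type admits no normal tessellation}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Schulte proved that every convex polyhedron tessellates $\R^3$ if the
convex cells need only be combinatorially equivalent to it and need not
meet `\ftf'. His theorem places no bounds on the sizes of the cells. We
show that it fails for \emph{normal} \tes s, whose cells are uniformly
bounded from inside and outside. In each dimension $d\ge3$ we find a
convex polytope whose combinatorial type admits no normal \tes, \ftf\ or
not. In particular, no convex polytope of that type fills space with
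congruent copies. In three dimensions the polytope can be taken
simplicial or simple. The proof rests on new mean-value constraints,
valid without the \ftf\ assumption, on the outlines that the cells
present when seen from a fixed direction.
\end{abstract}

\section*{1. Introduction}

This paper concerns \emph{\tes s} of $\R^d$: locally finite families of
convex $d$-polytopes, the \emph{cells}, which cover the space and have
disjoint interiors. We do not assume that the cells meet \ftf. Cowan and
Weiss \cite{cw}, building on \cite{wc}, showed how mean-value constraints
can be found in this generality. One studies, at each vertex, the faces
of cells that pass through the vertex instead of ending there, extracts
an inequality and then averages. We apply this idea to a question about
the combinatorial types of the cells.

\textbf{Danzer's problem:} Say that a \tes\ has \emph{type $P$} if all
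its cells are combinatorially equivalent to the convex polytope $P$.
Danzer asked in 1975 whether every $P$ is the type of a \ftf\ \tes\ (see
\cite{dgs}, \cite{gms}). Gr\"unbaum, Mani-Levitska and Shephard
\cite{gms} proved this for simplicial $3$-polytopes. Schulte \cite{s1}
found counterexamples in all dimensions $d\ge3$, among them the
cuboctahedron. He also proved \cite{s2} that the obstruction in three
dimensions disappears with the \ftf\ condition: \emph{every} convex
$3$-polytope is the type of some \tes\ of $\R^3$. The subject is surveyed
in \cite{s3}.

\textbf{Normal \tes s:} A \tes\ is \emph{normal} if there are $r,D>0$
such that every cell contains a ball of radius $r$ and has diameter at
most $D$. This holds whenever the cells fall into finitely many
congruence classes, for instance in a periodic \tes. The plane can be
tessellated by convex $n$-gons for each $n$, but normally only for
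$n\le6$ (see \cite{niv}). The construction in \cite{s2} uses, in general,
infinitely many congruence classes and leaves the corresponding spatial
question open.
\begin{quote}
\emph{Is every convex $d$-polytope, $d\ge3$, the type of a normal \tes,
not necessarily \ftf?}
\end{quote}
The non-existence results known to us for $d\ge3$ all assume the \ftf\
condition. We are not aware that any type had been excluded even for
\emph{space-fillers}, the convex polytopes which tessellate by congruent
copies. In three dimensions no bound is known for the number of their
facets (\cite{gs}, \cite{s3}).

\textbf{Outlines of cells:} As in \cite{cw}, a $0$-face of a polytope is
an \emph{apex}. Its faces of dimensions $1$, $2$, $d-2$ and $d-1$ are
\emph{edges}, \emph{polygons}, \emph{ridges} and \emph{facets}. Here these
words always refer to faces of a single polytope.

Given a \tes, fix a vector $u$ parallel to no facet of any cell. A facet
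is \emph{upper} or \emph{lower} according as its outer normal has
positive or negative inner product with $u$. The \emph{outline} of a cell
$z$ is the set of points lying in both an upper and a lower facet of $z$.
It is a union of faces. We use five parameters of $z$:
\begin{itemize}
\item $\nu(z):=$ the number of apices;
\item $a(z):=$ the number of apices on the outline;
\item $\varphi(z):=$ the number of chains of faces
$F_0\subset F_1\subset\dots\subset F_{d-1}$, $\dim F_i=i$, in which $F_0$
is on the outline, so that $a(z)\le\varphi(z)$;
\item $\tod(z):=$ the least size of a set of apices that meets every
polygon of $z$ having an odd number of sides;
\item $\tbig(z):=$ the least size of a set of apices that meets every
\emph{big} polygon of $z$, that is, every polygon with more than $2^d$
sides.
\end{itemize}
A bar denotes the mean over the cells, in the sense of Remark 2 below.

\textbf{The relationship with earlier methods:} Perles and Shephard
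\cite{ps} used short outlines to find polytopes that cannot be the type
of all facets of a higher-dimensional polytope, and Schulte \cite{s1}
studied the analogous obstructions for \ftf\ \tes s. Polyhedra with no
long cycles, and hence with short outlines, go back to Gr\"unbaum and
Motzkin \cite{gm} and to Moon and Moser \cite{mm}. We use their examples.
The difficulty outside the \ftf\ case is that one long edge on an outline
can run alongside arbitrarily many edges of other cells. Two tools for
this case are also borrowed. Lemma 1 uses a local form of Hadwiger's flag
functionals \cite{had}, and Lemma 5 is a special case, with its own
constant, of the linear bound on tangencies due to Pach, Suk and Treml
\cite{pst}. We prove both in the form needed.

\textbf{The findings:} The answer to the question is negative in every
dimension.

\vspace{.4cm}{\sc Theorem 1: Main result.}\\
\indent\emph{For every $d\ge3$ there is a convex $d$-polytope $P$ such
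that no normal \tes\ of $\R^d$, whether \ftf\ or not, has type $P$.}

\emph{\underline{Three dimensions}: $P$ can be chosen simplicial, and it
can be chosen simple. One example arises from the tetrahedron by erecting
a flat pyramid on every facet, eleven times in succession.}

\emph{\underline{Even dimensions}: $P$ can be chosen simplicial.}

\vspace{.3cm}{\sc Corollary:} \emph{For these $P$, no \tes\ of type $P$
has finitely many congruence classes of cells. Thus no space-filler is
combinatorially equivalent to $P$. Neither a simplex nor a cube can be
dissected into finitely many convex polytopes combinatorially equivalent
to $P$.}

\vspace{.3cm}These statements follow from constraints that do not require
the cells to have a common type.

\vspace{.3cm}{\sc Theorem 2:} \emph{In a normal \tes\ of $\R^d$, $d\ge2$,
whose cells have a bounded number of facets,}
\begin{align}
\ov\nu\ &\le\ 3\,\ov a &&\text{\emph{if $d$ is even};}\label{even}\\
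\ov{\tod}\ &\le\ 3\,\ov a &&\text{\emph{if $d=3$};}\label{three}\\
\ov{\tbig}\ &\le\ 3\,\ov a+4\,\ov\varphi &&\text{\emph{if $d$ is odd}.}\label{odd}
\end{align}

In the plane $a=2$ for every cell, so (\ref{even}) is the classical bound
$\ov\nu\le6$.

\textbf{Strategy:} Call a point of $\R^d$ \emph{marked} if it is an
outline apex of at least one cell. If outlines are short, there are few
marked points and most apices are unmarked. After the examples of Section
2, we show in Section 3 that unmarked apices cannot occur when $d$ is
even. When $d$ is odd they can, but every edge leaving one then runs
along an outline edge of another cell. These outline edges obstruct each
other. A parity argument (Section 4) and a planar count (Section 5) turn
this into (\ref{three}) and (\ref{odd}). Section 6 bounds the outlines of
our polytopes in all their realisations.

{\sc Remark 1:} \emph{For $x\in z$, let $C(z,x)$ be the cone generated by
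$z-x$. It is pointed exactly when $x$ is an apex. The cones of the cells
containing $x$ cover $\R^d$ and have disjoint interiors. A boundary point
$x$ of $z$ which is not on the outline is called} hidden \emph{in $z$. It
is hidden} on top \emph{if it lies only in upper facets, which means that
$-u$ is interior to $C(z,x)$. Otherwise it is hidden} underneath\emph{,
and $u$ is interior to $C(z,x)$. So a point is hidden on top in at most
one cell, and underneath in at most one cell.}

{\sc Remark 2:} \emph{Let $\Zc(t)$ be the set of cells meeting the closed
ball of radius $t$ about the origin, and $N(t)$ their number. In a normal
\tes, comparison of volumes gives $N(t)\ge ct^d$ for some $c>0$, and
$N(t+D)-N(t)=O(t^{d-1})$. Means are limits of averages over $\Zc(t)$,
along any sequence $t\to\infty$ for which all five averages converge. The
parameters in Theorem 2 are bounded, so such sequences exist, and
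replacing $\Zc(t)$ by $\Zc(t+D)$ changes a sum by $o(N(t))$.}

\section*{2. Examples}

The first two examples show what changes when the \ftf\ condition is
dropped.
\begin{itemize}
\item \textbf{Example 1:} In a \ftf\ \tes, an apex of one cell is an apex
of at least $d+1$ cells, and is hidden in at most two. Hence every apex
is marked and $(d-1)\,\ov\nu\le(d+1)\,\ov a$.

\item \textbf{Example 2; an unmarked apex:} Let $K\subset\R^3$ be the
pointed cone $\{f_1\ge0,\dots,f_m\ge0\}$, with its facets numbered
cyclically. The wedges $\{f_i\ge0\ge f_{i+1}\}$ fill the space left by
$K$ and $-K$. (This is the classical dissection that gives the area of a
spherical polygon.) If $u$ is interior to $K$, the origin is unmarked. It
is an apex of only two of the pieces and is interior to an edge of each
of the other $m$. Incidences of this last kind are counted by the
parameter $\psi$ of \cite{cw}.
\end{itemize}
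Next come the polytopes of Theorem 1. To \emph{stack} on a simplex facet
is to add a new apex beyond that facet and beneath all others. An apex is
\emph{simple} if it lies in exactly $d$ facets. To \emph{truncate} it is
to cut it off by a nearby hyperplane, which creates a simplex facet with
$d$ simple apices.
\begin{itemize}
\item \textbf{Example 3; repeated stacking:} Let $d\ge3$, let $P_0$ be
the $d$-simplex, and obtain $P_{k+1}$ by stacking on every facet of
$P_k$. Then $P_k$ is simplicial and has $(d+1)d^k$ facets. An apex has
\emph{generation} $j$ if it first appears in $P_j$. It then lies in $d$
facets of $P_j$ and in $d(d-1)^{k-j}$ facets of $P_k$.

Let $k\ge3$. For each facet of $P_{k-3}$, take the apex $v_1$ stacked on
it. Choose an apex $v_2$ of generation $k-1$ stacked on a facet through
$v_1$, and an apex $v_3$ of generation $k$ stacked on a facet through
$v_1$ and $v_2$. The $(d+1)d^{k-3}$ triangles $v_1v_2v_3$ are pairwise
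disjoint faces of $P_k$.

\item \textbf{Example 4; big polygons:} In each of these triangles
truncate the simple apex $v_3$. The triangle becomes a quadrilateral.
Truncate one of its two new corners, and continue in this way until $2^d$
truncations have been made. The new facets and apices form the \emph{cap}
at $v_3$. The resulting polytope $P_k'$ has $(d+1)d^{k-3}$ pairwise
disjoint polygons with $2^d+3$ sides.

\item \textbf{Example 5; simple polyhedra:} Gr\"unbaum and Motzkin
\cite{gm} proved that, for arbitrarily large $n$, there are simple
$3$-polytopes $G_n$ with $n$ apices in whose graphs the longest path has
$L_n=o(n)$ apices. Let $S_n$ be obtained by truncating every apex of
$G_n$. It is simple and has $n$ pairwise disjoint triangles.
\end{itemize}

\section*{3. The constraint in even dimensions}

Let $h(z)$ be the number of marked points that are hidden in $z$. These
need not be apices of $z$. A marked point in a cell of $\Zc(t)$ is an
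outline apex of a cell of $\Zc(t+D)$. Remark 1 therefore gives, in every
dimension,
\begin{equation}\label{count}
\sum_{z\in\Zc(t)}\bigl(a(z)+h(z)\bigr)\ \le\ 3\sum_{z\in\Zc(t+D)}a(z).
\end{equation}

To study unmarked apices we need an identity that ignores cones which are
not pointed. Fix a \emph{flag} of linear subspaces
$\{0\}=L_0\subset L_1\subset\dots\subset L_n=\R^n$, $\dim L_i=i$, and
vectors $b_i\in L_i\setminus L_{i-1}$. An $n$-dimensional convex
polyhedral cone $C$ \emph{carries} the flag if $C\cap L_i$ is an
$i$-dimensional face of $C$ for $i=0,\dots,n$. Such a cone is pointed.
Put $\sigma_i(C)=1$ if $C\cap L_i$ lies on the same side of $L_{i-1}$ in
$L_i$ as $b_i$ does, and $\sigma_i(C)=-1$ otherwise.

{\sc Lemma 1:} \emph{Suppose that finitely many $n$-dimensional convex
polyhedral cones, $n\ge1$, cover $\R^n$ and have disjoint interiors.
Then, for every flag,}
\begin{equation}\label{flag}
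\sum_{C\ \mathrm{carrying\ the\ flag}}\sigma_1(C)\cdots\sigma_n(C)=0.
\end{equation}
\emph{In particular, no flag is carried by exactly one of the cones.}

{\sc Proof:} For $\sigma\in\{\pm1\}^n$ put
$p_\sigma=\sum_i\sigma_i\varepsilon^ib_i$. The \emph{index} of a non-zero
linear form $f$ is the least $i$ with $f(b_i)\ne0$. Describe each cone by
its facet inequalities $f\ge0$. Choose $\varepsilon>0$ so small that, for
each of these forms, $f(p_\sigma)$ has the sign of $\sigma_if(b_i)$,
where $i$ is its index. Then each $p_\sigma$ lies in exactly one cone, so
the numbers
\[
\chi(C):=\sum_{\sigma:\ p_\sigma\in C}\sigma_1\cdots\sigma_n
\]
add up to zero.

The condition $f(p_\sigma)\ge0$ prescribes one coordinate of $\sigma$,
namely the one at the index of $f$. Thus $\chi(C)=0$ unless the forms of
$C$ prescribe all $n$ coordinates, and do so consistently. Suppose they
do, with solution $\sigma$. Taking one form of each index greater than
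$i$, we see that $L_i$ is an intersection of supporting hyperplanes of
$C$ when $i<n$. Hence $C\cap L_i$ is a face. For small $\varepsilon$ the
independent points $\sum_{l\le j}\sigma_l\varepsilon^lb_l$,
$1\le j\le i$, satisfy all the inequalities, so this face has dimension
$i$. Therefore $C$ carries the flag.

Conversely, let $C$ carry the flag. A form of index $i$ vanishes on
$L_{i-1}$ and is non-negative on $C\cap L_i$, so it prescribes
$\sigma_i=\sigma_i(C)$. Every index $i$ occurs, since some facet contains
the face $C\cap L_{i-1}$ but not the face $C\cap L_i$. So
$\chi(C)=\sigma_1(C)\cdots\sigma_n(C)$. \hfill$\square$

{\sc Lemma 2:} \emph{Let $x$ be an unmarked apex of a cell $z$. Then $d$
is odd, and $x$ is an apex of exactly one other cell $z'$. It is hidden
in both cells, and $C(z',x)=-C(z,x)$.}

{\sc Proof:} Being unmarked, $x$ is hidden in every cell of which it is
an apex. By Remark 1, at most two of the cones at $x$ are pointed. One is
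$K:=C(z,x)$, and we may suppose that $-u$ is interior to it. The cone $K$
carries the flag spanned by any complete chain of its faces. By Lemma 1
there is a second pointed cone $K'$, and $K$ and $K'$ carry exactly the
same flags. In particular they have the same facet hyperplanes. As $u$ is
interior to $K'$, the two cones lie on opposite sides of each of these
hyperplanes. So $K'=-K$ and $\sigma_i(K')=-\sigma_i(K)$ for all $i$. Now
(\ref{flag}) gives $1+(-1)^d=0$. \hfill$\square$

\textbf{Proof of (\ref{even}):} When $d$ is even, every apex is marked.
Hence $\nu(z)\le a(z)+h(z)$ for all cells, and (\ref{count}) with Remark
2 gives (\ref{even}).

\section*{4. Spines and the constraint in three dimensions}

By a \emph{chain} of a cell $z$ we now mean a sequence of faces
$F_1\subset\dots\subset F_{d-1}\subset F_d=z$ with $\dim F_i=i$. The next
lemma shows that something like the wedges of Example 2 is present at
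every unmarked apex.

{\sc Lemma 3:} \emph{Let $x$ be an unmarked apex of $z$, and let $(F_i)$
be a chain of $z$ with $x\in F_1$. Then some other cell $w$ has a chain
$(F_i')$ such that}
\begin{itemize}
\item[(i)] \emph{$F_i'$ and $F_i$ have the same affine hull for every
$i$;}
\item[(ii)] \emph{$x$ is in the relative interior of $F_1'$;}
\item[(iii)] \emph{$F_1'$ is on the outline of $w$.}
\end{itemize}

{\sc Proof:} Put the origin at $x$, and let $\ell$ be the line of $F_1$.
Choose an open ball about $x$ in which every cell that meets the ball
coincides with its cone at $x$. Take $y$ in this ball and in the relative
interior of $F_1$. For each cell $w\ni y$ we have
$C(w,y)=C(w,x)+\ell$. The images of these cones in $\R^d/\ell$ cover that
space and have disjoint interiors.

The image of $C(z,y)$ carries the flag spanned by the images of the
$F_i$. By Lemma 1, so does the image of $C(w,y)$ for some $w\ne z$. The
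faces of this image correspond to the faces of $w$ through $y$. Thus $w$
has a chain satisfying (i), and $F_1'=w\cap\ell$ contains $x$.

Let $z'$ be as in Lemma 2. Since $C(z,x)$ is pointed,
$y\notin-C(z,x)$, and so $w\ne z'$. Therefore $x$ is not an apex of $w$,
which proves (ii). The point $x$ is hidden in $z$ and in $z'$, so by
Remark 1 it is on the outline of $w$. Together with (ii) this gives
(iii). \hfill$\square$

We call $F_1'$ a \emph{spine}, after the spines of the `books' in
\cite{cw}, which likewise pass through a vertex along edges of cells. By
(iii), both ends of a spine are marked.

{\sc Lemma 4:} \emph{Let $d=3$. If a facet of a cell has an odd number of
sides, then there is a marked point on its boundary.}

{\sc Proof:} Let $F$ be a facet with no marked point on its boundary. Let
$H$ be its plane and $e_1,\dots,e_m$ its sides, in cyclic order. Apply
Lemma 3 to $e_i\subset F$ at one end of $e_i$. We obtain a cell $w_i$
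with a facet in $H$, one side of which is a spine $s_i$ on the line of
$e_i$. The spine meets $e_i$, and its ends, being marked, are not in
$e_i$. So $e_i$ lies in the relative interior of $s_i$.

It follows that $s_i$ and $s_{i+1}$ cross at the common end of $e_i$ and
$e_{i+1}$. Two edges of one cell cannot cross, so $w_i\ne w_{i+1}$. Near
the crossing, their facets in $H$ are half-discs with the same centre and
different diameters, and these overlap. Hence $w_i$ and $w_{i+1}$ lie on
opposite sides of $H$. The sides alternate all the way round $F$, so $m$
is even. \hfill$\square$

\textbf{Proof of (\ref{three}):} In a cell $z$, select all outline
apices. For each marked point hidden in $z$, select also one apex of the
smallest face containing that point. At most $a(z)+h(z)$ apices are
selected. A facet containing a marked point $y$ contains the smallest
face through $y$. That face has a selected apex, whether $y$ is hidden or
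on the outline. By Lemma 4, $\tod(z)\le a(z)+h(z)$. Now (\ref{count})
gives (\ref{three}).

\section*{5. The constraint in all odd dimensions}

When $d\ge5$, a polygon has more than two `sides' in the surrounding
space and the parity argument is lost. We replace it by a count within
the plane of the polygon.

{\sc Lemma 5:} \emph{Consider $p$ pairwise disjoint closed triangles and
$s$ pairwise disjoint closed segments in a plane. Suppose that each
corner of each triangle is interior to a segment which meets that
triangle nowhere else. Then $p\le2s$. (Segments are allowed to cross
other triangles.)}

{\sc Proof:} We may assume that $p\ge1$ and that every segment contains a
corner. No segment then overlaps a side of a triangle. For it could
contain neither end of that side, and so would lie within the side and
contain no corner. After shortening the segments slightly, none ends on
the boundary of a triangle.

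Let $I$ be the number of intersecting triangle--segment pairs. Of these,
$3p$ touch at a corner. In each other pair the segment crosses the
boundary of the triangle transversally, at most twice. No three of the
convex sets have a common point, so their union has Euler characteristic
$p+s-I$. Its complement therefore has more than $I-p-s$ bounded
components, which we call \emph{holes}.

Walk round the outer boundary of a hole. Call it a \emph{switch} when the
walk passes from a triangle to a segment or conversely. The total turning
is $2\pi$, so the interior angle of the hole is less than $\pi$ at three
or more places. Away from switches this angle is $\pi$, or $2\pi$ at the
end of a segment. Thus there are at least three switches. Their number is
even, so there are at least four.

Each transversal crossing provides at most two switches in total, and so
does each touching corner. Hence
\[
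4(I-p-s)\ \le\ 4(I-3p)+2\cdot3p,
\]
which is $p\le2s$. \hfill$\square$

Let $q(z)$ be the number of big polygons of $z$ that have no marked apex.

{\sc Lemma 6:} \emph{For odd $d\ge3$,}
\begin{equation}\label{qcount}
\sum_{z\in\Zc(t)}q(z)\ \le\ 4\sum_{w\in\Zc(t+D)}\varphi(w).
\end{equation}

{\sc Proof:} For every pair of affine subspaces $A\subset A'$ whose
dimensions differ by one, label the two sides of $A$ in $A'$ by $+$ and
$-$, once and for all. A chain $(F_i)$ then has a \emph{signature} in
$\{+,-\}^{d-1}$. Its $i$th entry is the side of the affine hull of $F_i$
on which $F_{i+1}$ lies. Call the sequence of affine hulls of
$F_2,\dots,F_{d-1}$ the \emph{support} of the chain.

Firstly, if two distinct chains $(F_i)$ and $(F_i')$ have the same
support and signature, then $F_1$ and $F_1'$ have disjoint relative
interiors. Suppose instead that $y$ is in both. Near $y$, the polygons
$F_2$ and $F_2'$ are coplanar half-discs centred at $y$. They overlap if
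their diameters differ, and they coincide otherwise, by the signature. So
they share a relative interior point. If $F_i$ and $F_i'$ share such a
point, where $i\ge2$, then $F_{i+1}$ and $F_{i+1}'$ coincide near it, and
so share one too. Finally the two cells share an interior point and are
equal. Faces of one cell with a common relative interior point are equal,
so the chains are equal.

Secondly, let $F$ be a polygon counted on the left of (\ref{qcount}),
belonging to the cell $z$. Fix faces $F=F_2\subset\dots\subset F_d=z$.
Each side of $F$ completes these to a chain. Lemma 3 then gives a chain
with the same support, of a cell in $\Zc(t+D)$, whose spine overlaps that
side in a segment. There are more than $2\cdot2^{d-1}$ sides, so three of
them yield chains with one signature. Fix three such sides and their
chains. The \emph{class} of $F$ consists of this support, this signature,
and the information whether $F$ is hidden on top or underneath in $z$.
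The last item makes sense for the relative interior of $F$, because every
facet containing $F$ contains a given hidden apex of $F$.

Thirdly, consider one class. Let it have $p$ polygons, which between them
use $s$ distinct chains. The polygons are coplanar, and by Remark 1 their
relative interiors are disjoint. On each chosen side take a point
interior both to the side and to its spine, all these points being
distinct. The three points of a polygon span a triangle which, apart from
its corners, is interior to the polygon. These $p$ triangles are
therefore pairwise disjoint. By the first step, the $s$ spines become
pairwise disjoint when they are slightly shortened. Lemma 5 gives
$p\le2s$.

A chain is used in at most two classes. A cell $w$ has at most
$\varphi(w)$ chains that begin with an outline edge. Summing over the
classes proves (\ref{qcount}). \hfill$\square$

\textbf{Proof of (\ref{odd}):} In a cell $z$, select the marked apices
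and one apex of each big polygon that has no marked apex. This shows that
$\tbig(z)\le a(z)+h(z)+q(z)$. Adding (\ref{count}) and (\ref{qcount})
gives (\ref{odd}), and Theorem 2 is proved.

\section*{6. Polytopes with short outlines}

The cells of a \tes\ of type $P$ may be arbitrary realisations of $P$, so
our bounds must hold for all of them. It is convenient to use cones. A
\emph{view} of $P$ is a pointed $(d+1)$-dimensional cone in $\R^{d+1}$
whose cross-section is combinatorially equivalent to $P$, together with a
vector $U$ on none of its facet hyperplanes. We keep the names apex,
ridge and facet for the corresponding faces of the cone.

Each facet is defined by a linear form that is non-negative on the cone.
The \emph{sign} of the facet is the sign of this form at $U$, and a face
is on the outline if it lies in facets of both signs. The cone over
$z\times\{1\}$ with $U=(u,0)$ recovers the outline of a cell $z$.

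{\sc Remark 3:} \emph{The facets of one sign are connected through common
ridges. Indeed, they correspond to the vertices of the dual polytope in
an open half-space, and these induce a connected graph. The facets through
a given apex are also connected through ridges containing that apex.
Hence every outline apex lies in an outline ridge.}

{\sc Remark 4:} \emph{Stacking can be undone in every realisation. If $v$
is the apex last stacked, its cone is simplicial and its $d$ edges end at
its $d$ neighbours. The hyperplane through these neighbours therefore
cuts off exactly a simplex, and all remaining apices lie strictly on the
other side. Deleting $v$ restores the earlier combinatorial type and
leaves the facets not through $v$ unchanged. By duality of cones, the
last truncation of a simple apex is undone by deleting the inequality of
the new facet. Thus a view of $P_k'$ induces a view of $P_k$, and this
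induces views of $P_{k-1},\dots,P_0$. If necessary, we first move $U$
slightly so that it avoids the restored hyperplanes.}

{\sc Lemma 7:} \emph{In every view of $P_k$, the outline has at most
$M(d-1)^k$ ridges, where $M=\lfloor(d+1)^2/4\rfloor$.}

{\sc Proof:} Let $m_j$ be the number of outline ridges in the induced
view of $P_j$. The simplex has $d+1$ facets, so $m_0\le M$. We show that
$m_{j+1}\le(d-1)m_j$.

Let $R$ be a ridge of $P_j$, between facets $F$ and $G$ with forms $f$
and $g$. Let $v_F$ and $v_G$ be the apices stacked on them. In $P_{j+1}$
the ridge $R$ lies between a facet $F_R$ through $v_F$ and a facet $G_R$
through $v_G$. Their forms vanish on $R$ and are non-negative on $P_j$,
so they are non-negative combinations of $f$ and $g$. Since
$f(v_F)<0<g(v_F)$, and similarly at $v_G$, we can write them as
$f+\alpha g$ and $g+\beta f$ with $\alpha,\beta>0$. The first vanishes at
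$v_F$ and the second is positive there, whence $\alpha\beta<1$. Up to
positive factors, the forms of
\begin{equation}\label{four}
F,\quad F_R,\quad G_R,\quad G
\end{equation}
thus occur in this order on the segment from $f$ to $g$. The signs in
(\ref{four}) change exactly once if $R$ is on the outline of $P_j$, and
otherwise not at all.

Now consider an outline ridge of $P_{j+1}$. If it is a ridge $R$ of
$P_j$, charge it to the sign change in the middle of (\ref{four}).
Otherwise it lies between two facets $F_R$ and $F_{R'}$ over the same
$F$. One of these, say $F_R$, differs in sign from $F$, and we charge the
ridge to that sign change. The simplex $F_R$ has $d-1$ ridges other than
$R$. So each of the $m_j$ sign changes is charged at most $d-1$ times.
\hfill$\square$

{\sc Lemma 8:} \emph{In every view of $P_k'$ we have
$\varphi\le C_d\,k(d-1)^k$, where $C_d$ depends only on $d$.}

{\sc Proof:} Consider first the induced view of $P_k$. Let $v$ be an apex
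of generation $j$. The forms of the facets of $P_k$ through $v$ are
non-negative combinations of those of $P_j$ through $v$. So if $v$ is on
the outline of $P_k$, it is on that of $P_j$. By Remark 3 and Lemma 7,
there are at most $M(d-1)^{j+1}$ such apices. Each lies in
$d(d-1)^{k-j}$ facets of $P_k$, and each of these simplices contributes
$(d-1)!$ sequences of faces starting at $v$. Summing over $j$ gives
\[
\varphi\le(k+1)\,d!\,M(d-1)^{k+1}\qquad\text{for }P_k.
\]

An apex that is not truncated has the same cone and the same signs in
$P_k'$ as in $P_k$, so its contribution is unchanged. Each cap
contributes an amount bounded in terms of $d$. It remains to count the
caps that contain an outline apex.

The apices of the cap at $v$ lie only in facets of the cap and in the $d$
facets that passed through $v$. Suppose that one of these apices is on
the outline, although $v$ is not on the outline of $P_k$. Then those $d$
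facets have a common sign, and some facet of the cap has the opposite
sign. By Remark 3, all facets of that opposite sign belong to this cap.
This can happen for at most two caps. The number of caps to be counted is
therefore at most $M(d-1)^{k+1}+2$. \hfill$\square$

\textbf{Proof of Theorem 1:} In each case we show that a normal \tes\ of
the stated type would violate Theorem 2.

Let $d\ge4$ be even. A cell of type $P_k$ has $\nu\ge(d+1)d^{k-1}$,
whereas $a\le M(d-1)^{k+1}$ by Remark 3 and Lemma 7. This contradicts
(\ref{even}) when $k$ is large.

Let $d$ be odd. A cell of type $P_k'$ has $\tbig\ge(d+1)d^{k-3}$ by
Example 4, whereas $3a+4\varphi\le7C_d\,k(d-1)^k$ by Lemma 8. This
contradicts (\ref{odd}) when $k$ is large.

Let $d=3$. Projection along $u$ maps the outline of a cell bijectively
onto the boundary of a convex polygon, so the outline is a cycle of
edges. For a cell of type $P_{11}$, Lemma 7 and Example 3 give
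\[
3a\ \le\ 3\cdot4\cdot2^{11}=24576\ <\ 26244=4\cdot3^{8}\ \le\ \tod,
\]
contradicting (\ref{three}). Finally, consider the simple polyhedron
$S_n$ of Example 5. Only three edges leave each of its $n$ new triangles.
So a cycle of $S_n$ either is one of these triangles, or enters each at
most once and contracts to a cycle of $G_n$. Hence $a\le3L_n$, while
$\tod\ge n$. This contradicts (\ref{three}) as soon as $n>9L_n$.
\hfill$\square$

\textbf{Proof of the Corollary:} A \tes\ with finitely many congruence
classes is normal. A dissection of a cube can be repeated periodically.
A dissection of a simplex can be carried affinely to each simplex in a
triangulation of the cube, and so yields a dissection of the cube.
\hfill$\square$

\section*{7. Concluding remarks}

The lower bound on the size of the cells was used only in Remark 2. The
inequalities between sums over $\Zc(t)$ and $\Zc(t+D)$ need only the
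bound $D$ on diameters. For each type $P$ in our proof of Theorem 1 they
give a constant $\gamma>1$ with $N(t+D)\ge\gamma N(t)$ for all $t$. So in
any \tes\ of type $P$ with cells of bounded diameter, the number of cells
meeting a ball grows at least exponentially with its radius.

We have not tried to make the examples small; $P_{11}$ has $708588$
facets. Our constraints do not exclude the icosahedron, for which Schulte
\cite{s3} asks whether finitely many congruence classes can suffice. Nor
do they bound the number of facets of a space-filler, since prisms, for
instance, can have long outlines.

We have also not decided whether, for $d\ge4$, some convex $d$-polytope
is the type of no \tes\ at all, normal or otherwise. For $d=3$ there is
no such polytope, by \cite{s2}, so a restriction such as normality is
necessary in Theorem 1.

\end{document}
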